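# Lax matrices with a momentum-independent $R$-matrix: a converse for the Toda and Calogero models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avan, Babelon and Talon constructed $R$-matrices independent of the momenta for the Toda chains and for two families of Calogero models. We prove a converse in rank at least four, for Lax matrices with no three weights collinear. No root system, functional form or ansatz for $R$ is assumed, and a spectral parameter is allowed. The weights must form a minuscule orbit. In the simply laced case the system must be a Toda chain, or a Calogero model of type $A$ or $D$.

## 1 Introduction

The Poisson structure of a Lax matrix $L$ is described by an $R$-matrix,
$$\{L_1,L_2\}=[R_{12},L_1]-[R_{21},L_2]. \tag{1.1}$$
If $R$ may be any function on phase space, this only says that the eigenvalues of $L$ are in involution [1]. The explicit examples are more special. For a Hamiltonian $p^2+U(q)$ one usually has
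$$L_{ab}=p(a)\,\delta_{ab}+X_{ab}(q), \tag{1.2}$$
where $a,b$ run over a finite set of vectors, the weights, and $R$ does not depend on $p$.

Avan, Babelon and Talon [2] obtained such $R$-matrices by Hamiltonian reduction. They treated the Toda chains and the Calogero models attached to $SL(n,\mathbb C)$ and $SU(n,n)$; the first of these Calogero $R$-matrices had been found in [3]. Their formulae were extended to elliptic potentials [4, 5] and to the other classical models [6, 7], most recently to the Inozemtsev model with five couplings [8].

Calogero models have Lax matrices for all root systems [9, 10], with eigenvalues in involution [11]. The closest published obstruction to extending [2] that we know of is due to Forger and Winterhalder [6]. They prescribe the form of both $L$ and $R$ in a simple Lie algebra, and show that this ansatz works only in type $A$.

We start instead from an unknown matrix (1.2) and an unknown $R(q)$. Under the hypotheses of Section 2.1, and in rank at least four, we prove the following.

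- The possible sets of weights are exactly the minuscule orbits of root systems (Theorem 3.1).
- In the simply laced case, $L$ describes an open or periodic Toda chain, or a Calogero model. The Calogero case occurs only for the weights found in [2] and, in type $A$, those of the exterior powers (Theorem 5.1).
- The Calogero models of types $E_6,E_7,E_8,F_4,H_4$ have no Lax matrix of this class with a momentum-independent $R$-matrix, whatever its size and entries (Proposition 6.1).

**Remarks.**

1. Nothing is claimed about $R$-matrices that depend on the momenta. For types $B$ and $C$ we determine the weights but do not list the potentials.
2. Separating (1.1) by degree in $p$ is the method used in [5, 12] for the standard matrix of type $A$.
3. Dynkin diagrams were derived for exponential potentials in [13], from a Painlevé condition. Here the exponential form is itself a conclusion.

Standard facts on reflection groups are taken from [14].

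## 2 Momentum-independent $R$-matrices

### 2.1 The Lax matrices

Let $V$ be a real vector space. The position $q$ varies in a connected open subset of $V$, the momentum is $p\in V^*$, and $\{p(a),f(q)\}=\partial_af$. The weights form a finite set $\Pi$ spanning $V$. The matrix $X(q)$ is complex and analytic, with zero diagonal.

A pair $\{a,b\}$ is an *edge* if $X_{ab}$ or $X_{ba}$ is not identically zero. Put $N_{ab}=X_{ab}X_{ba}$. We assume:

- **(A)** No three weights are collinear.
- **(B)** $N_{ab}$ is non-constant on every edge.
- **(C)** The graph of edges is connected, and the edges cannot be split into two non-empty classes whose vectors $a-b$ span independent subspaces.

The *rank* is the dimension of the span $V_0$ of the edge vectors. Condition (A) holds whenever the weights lie on a sphere. Condition (C) excludes direct sums and decoupled systems.

Let $L'$ be a second such matrix, with the same weights and edges. We say that $L$ has a *momentum-independent $R$-matrix* if, for some $L'$ and every $q$ in a non-empty open set, there are tensors $R,\tilde R$ such that
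$$\{L_1,L'_2\}=[R_{12},L_1]-[\tilde R_{21},L'_2]\qquad\text{for all }p. \tag{2.1}$$
This relation is symmetric in $L$ and $L'$. It contains (1.1). It also contains the version with a spectral parameter, where $L=L(z)$, $L'=L(w)$, $R=R(z,w)$ and $\tilde R=R(w,z)$.

No regularity of $R$ in $q$ is required. We shrink the open set freely to avoid the zeros of finitely many non-zero analytic functions. An identity between analytic functions proved on it holds everywhere. From now on (2.1) is assumed.

### 2.2 The linear equations

Put $\rho(A)={\rm Tr}_2(R_{12}A_2)$ and $\sigma(A)={\rm Tr}_2(\tilde R_{21}A_2)$. Then (2.1) reads
$$[L,\rho(A)]+\sigma([L',A])=\{{\rm Tr}(AL'),L\}.$$
With $E_{cd}$ the matrix units, the terms of degree one and zero in $p$ give
$$(a-b)\,\rho(E_{cd})_{ab}+(c-d)\,\sigma(E_{cd})_{ab}=0, \tag{2.2}$$
$$\big([X,\rho(A)]+\sigma([X',A])\big)_{ab}=\sum_cA_{cc}\,\partial_cX_{ab}-\delta_{ab}\,{\rm Tr}(A\,\partial_aX'). \tag{2.3}$$

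By (2.2), $\rho(E_{cc})$ is diagonal. For $c\ne d$, the matrix $\sigma(E_{cd})$ is supported on the pairs $a\ne b$ with $a-b$ parallel to $c-d$, and $\rho(E_{cd})$ is supported on these pairs and the diagonal. Moreover
$$\sigma(E_{cd})_{ab}=-t\,\rho(E_{cd})_{ab}\qquad\text{if } a-b=t(c-d). \tag{2.4}$$

For an edge $e=\{c,d\}$ put
$$A^e=X'_{cd}E_{cd}+X'_{dc}E_{dc},\qquad M^e=\rho(A^e)=Y^e+D^e,$$
where $D^e$ is the diagonal part. A vector is *reached from $e$* if it is parallel to $x-c$ for a neighbour $x\neq c$ of $d$, or to $x-d$ for a neighbour $x\ne d$ of $c$.

**Lemma 2.1.**

a) $[X,Y^e]_{aa}=-\partial_aN'_{cd}$.

b) For $a\ne b$, $[X,M^e]_{ab}=-\sigma([X',A^e])_{ab}$. This vanishes unless $a-b$ is reached from $e$.

c) Let $z_a=\rho(E_{cc})_{aa}$. For an edge $\{a,b\}$ with $a-b=t(c-d)$,
$$\partial_c\log X_{ab}=z_b-z_a+t\,Y^e_{ab}/X_{ab}.$$
For an edge $\{a,b\}$ parallel to no edge at $c$, the same formula holds without the last term.

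*Proof.* The matrix $[X',A^e]$ has zero diagonal, and its other entries lie in directions reached from $e$. Thus a) and b) are (2.3) for $A=A^e$.

For c), take $A=E_{cc}$. The matrix $[X',E_{cc}]$ is supported on the edges at $c$. By (A), its part parallel to $e$ is $X'_{dc}E_{dc}-X'_{cd}E_{cd}$. By (2.4), the image of this part under $\sigma$ has entry $tY^e_{ab}$ at $(a,b)$. ∎

### 2.3 Layers

In this subsection only, weights may be repeated and $X$ is arbitrary. Given a subspace $U\subset V$, a *layer* is the set of indices whose weights lie in one coset of $U$.

**Lemma 2.2.** A relation (2.1) passes to the principal submatrices of $L$ and $L'$ on any layer.

*Proof.* Let $\pi$ denote restriction to the layer, and let $A$ be supported on it. By (2.2), $\rho(A)$ does not connect different layers. Hence $\pi[X,\rho(A)]=[\pi X,\pi\rho(A)]$.

The entries of $[X',A]-[\pi X',A]$ have directions outside $U$. So do those of its image under $\sigma$, which is therefore killed by $\pi$. Thus $\pi\rho$ and $\pi\sigma$ satisfy (2.2) and (2.3) for the submatrices. ∎

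## 3 The weights

### 3.1 The reflection group

**Proposition 3.1.** Let $\alpha$ be the direction of an edge. There is a reflection $s_\alpha$ along $\alpha$ which permutes $\Pi$, and every pair that it exchanges is an edge. On these edges, $N$ and $N'$ depend only on the linear form defining the mirror of $s_\alpha$.

*Proof.* Let $e=\{c,d\}$ have direction $\alpha$, and let $\xi=dN'_{cd}(q)\ne0$. By (A), a weight $a$ lies on at most one edge $\{a,a'\}$ parallel to $e$. If there is none, Lemma 2.1a gives $\xi(a)=0$. Otherwise
$$-\xi(a)=X_{aa'}Y^e_{a'a}-Y^e_{aa'}X_{a'a}=\xi(a').$$
Since $\Pi$ spans $V$, some $\xi(a)$ is non-zero, and hence $\xi(\alpha)\ne0$.

The reflection $x\mapsto x-2\xi(x)\alpha/\xi(\alpha)$ therefore exchanges the ends of the edges parallel to $e$ and fixes the other weights. This description does not involve $q$ or the choice of $e$, so neither does $\ker\xi$. Exchanging $L$ and $L'$ gives the statement for $N$. ∎

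These reflections generate a finite group $W$. We fix a $W$-invariant scalar product on $V$. By (C), $W$ is irreducible on $V_0$ and transitive on $\Pi$. Thus $\Pi$ is an orbit $W\lambda$ with $0\ne\lambda\in V_0$, up to a translation orthogonal to $V_0$.

Let $\Delta$ be the root system of $W$, and let $S=-S\subset\Delta$ be the set of roots parallel to edges. The reflections in $S$ generate $W$.

### 3.2 An obstruction in a plane

**Lemma 3.1.** Suppose $\alpha,\beta\in S$ span a plane $P$, and the reflections in $\Delta\cap P$ generate a dihedral group of order $2m$ with $m$ odd. Then every weight is orthogonal to some root in $P$.

*Proof.* Suppose a weight $c$ is not. Measure angles in $P$ so that the mirrors lie at $\pi j/m$, with that of $s_\alpha$ at $0$. The projection of $c$ has an angle $\theta\notin\frac\pi m\mathbb Z$. If $2\theta\in\frac\pi m\mathbb Z$, the dihedral orbit of $c$ contains a point with angle $\pi/2$, because $m$ is odd, and we take that point as $c$. In all cases
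$$2\theta\not\equiv \pi j/m \pmod \pi\qquad\text{for } j\not\equiv0\pmod m. \tag{3.1}$$

Let a prime on a weight denote the action of $s_\alpha$, and let $e=\{c,c'\}$. Choose a rotation $r$ in the dihedral group with $r\alpha$ parallel to $\beta$. Put $a=rc$ and $b=r^{-1}c$, so that $a'=r^{-1}c'$ and $b'=rc'$. The pair $\{a,b'\}$ is an edge of direction $\beta$, while $a'-b$ has the different direction $s_\alpha\beta$. By (B) and Proposition 3.1, $N_{ab'}\ne N_{a'b}$.

A chord of a circle is normal to the mean angle of its ends. The chords $ab$ and $a'b'$ have normals $\theta$ and $-\theta$, so they are not edges. The directions in $P$ reached from $e$ have normals $\pm\theta+\pi j/m$ with $j\not\equiv0 \pmod m$. By (3.1), neither chord is reached from $e$.

Write $Y=Y^e$. Lemma 2.1b at $(a,b)$ and at $(b',a')$ gives
$$X_{ab'}Y_{b'b}=Y_{aa'}X_{a'b},\qquad X_{b'a}Y_{aa'}=Y_{b'b}X_{ba'}.$$
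Hence $(N_{ab'}-N_{a'b})Y_{aa'}=0$, and $Y_{aa'}=0$. The entries $(a',b')$ and $(b,a)$ give $Y_{a'a}=0$ in the same way. Lemma 2.1a then gives $\partial_aN'_{cc'}=0$, which is false since $a\cdot\alpha\ne0$. ∎

As $\Pi$ is $W$-invariant, the conclusion also holds for every plane conjugate to $P$.

### 3.3 Minuscule orbits

Recall that a non-zero weight is minuscule if its products with all coroots lie in $\{0,\pm1\}$. The minuscule orbits are:

- all the fundamental orbits of $A_n$;
- the spin orbit of $B_n$ and the vector orbit of $C_n$;
- the vector and half-spin orbits of $D_n$;
- the orbits of size $27$ of $E_6$ and of size $56$ of $E_7$.

**Theorem 3.1.** Let $L$ satisfy (A), (B), (C), have rank at least four, and have a momentum-independent $R$-matrix. Then $\lambda$ is a multiple of a minuscule weight of a root system with Weyl group $W$. In particular $W$ is not of type $E_8$, $F_4$ or $H_4$. Conversely, every minuscule orbit occurs.

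*Proof.* We go through the irreducible reflection groups of rank at least four.

*Types $A,D,E$.* The set $S$ contains two non-orthogonal, non-proportional roots, and all $A_2$ planes are conjugate. Take $\lambda$ dominant. By Lemma 3.1, whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots, one of $\lambda\cdot\alpha$ and $\lambda\cdot\beta$ vanishes.

Suppose $\lambda$ pairs positively with two simple roots. Cutting the path between them in the Dynkin diagram into two pieces produces a forbidden pair $\alpha,\beta$. So $\lambda$ is a multiple of a fundamental weight $\omega_i$.

Suppose some positive root contains the simple root $\alpha_i$ at least twice. One of least height is $\alpha_i+\beta$, where $\beta$ is a root containing $\alpha_i$ once. This is again forbidden, so $\omega_i$ is minuscule.

*Type $B_n$.* The reflections in the roots $\pm e_i\pm e_j$ belonging to $S$ generate the quotient $S_n$ of $W$, so two of these roots span an $A_2$ plane. The preceding argument applies to the subsystem $D_n$. Up to $W$, it makes $\lambda$ a multiple of $e_1$ or of $(1,\dots,1)$.

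*Type $F_4$.* The quotient of $W$ by the subgroup generated by the short reflections is $S_3$. Hence two long roots of $S$ span an $A_2$ plane. So $\lambda$ is proportional to a minuscule weight of the long subsystem $D_4$, that is, to a short root. By symmetry it is also proportional to a long root, which is impossible.

*Type $H_4$.* Two non-orthogonal roots of $S$ span a plane with $m=3$ or $5$. Sum $\prod_{\alpha\in\Delta_+\cap P}(\alpha\cdot x)^2$ over its conjugates $P$. This is a non-zero invariant of degree $2m$. The basic invariants have degrees $2,12,20,30$, so it is a multiple of $|x|^{2m}$. It cannot vanish at $\lambda$, contrary to Lemma 3.1.

For the converse, take the Toda matrix
$$p+\sum_{\alpha\ \rm simple}e^{-\alpha(q)}(E_\alpha+E_{-\alpha})$$
in a minuscule representation. It satisfies (A), (B), (C), and it has a constant $R$-matrix [2, Section 3]. ∎

## 4 The Toda models

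From now on $\Delta$ is simply laced. We normalize so that the edge vectors are roots with $\alpha\cdot\alpha=2$. Then $a\cdot\alpha\in\{0,\pm1\}$ for every weight $a$, and a difference of weights parallel to a root is a root. A dot on $N_{ab}$ denotes its derivative with respect to $(a-b)\cdot q$, and we put $k_{ab}=\dot N_{ab}/N_{ab}$.

### 4.1 Triangles

**Lemma 4.1.** For $\alpha\in S$ there is a non-constant function $V_\alpha$ such that $N_{ab}$ and $N'_{ab}$ equal $V_\alpha(\alpha\cdot q)$ up to additive constants, whenever $a-b=\alpha$. For any edge $e$ parallel to $\alpha$, the ratios $u_{ab}=Y^e_{ab}/X_{ab}$ satisfy
$$u_{ab}-u_{ba}=k_{ab}. \tag{4.1}$$

*Proof.* Let $e=\{c,d\}$ with $c-d=\alpha$. Adding Lemma 2.1c for $(a,b)$ and $(b,a)$ gives (4.1). Lemma 2.1a reads $N_{ab}(u_{ab}-u_{ba})=\dot N'_{cd}$. Hence $\dot N_{ab}=\dot N'_{cd}$ for every choice of the two edges. ∎

Call $\alpha\in S$ *exponential of rate* $\kappa_\alpha$ if $\ddot V_\alpha=\kappa_\alpha\dot V_\alpha$ with a constant $\kappa_\alpha\ne0$. In that case $\kappa_{-\alpha}=-\kappa_\alpha$.

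Let $\alpha+\beta+\gamma=0$ be roots in a plane $P$, with $\alpha,\beta\in S$. The non-trivial orbits of the reflections of $P$ on $\Pi$ are triangles. Let $T$ be one of them, let $A$ be the sum of the $A^e$ over its edges, and let $D$ be the diagonal part of $\rho(A)$.

Since $X'$ coincides with $A$ on $T$, the matrix $[X',A]$ has no diagonal entries and no entries with direction in $P$. Hence $[X,\rho(A)]_{ac}=0$ whenever $0\ne a-c\in P$.

Now let $\{a,b,c\}$ be any of these triangles, possibly different from $T$. After exchanging $\alpha$ and $\beta$ if necessary, we have $a-b=\alpha$ and $b-c=\beta$. Then
$$X_{ab}X_{bc}(u_{ab}-u_{bc})=X_{ac}(D_c-D_a),$$
and the same holds with $a$ and $c$ exchanged. By (4.1),
$$k_{ab}-k_{bc}=(D_c-D_a)\left(\frac{X_{ac}}{X_{ab}X_{bc}}-\frac{X_{ca}}{X_{cb}X_{ba}}\right). \tag{4.2}$$

**Lemma 4.2.**

a) If $\gamma\notin S$, then $\alpha$ and $\beta$ are exponential of the same rate.

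b) If $\gamma\in S$, then
$$\det\begin{pmatrix}1&1&1\\ N_{ab}&N_{bc}&N_{ca}\\ \dot N_{ab}&\dot N_{bc}&\dot N_{ca}\end{pmatrix}=0. \tag{4.3}$$
If two of $\alpha,\beta,\gamma$ are exponential, then all three are, with the same rate.

*Proof.* In case a), (4.2) gives $k_{ab}=k_{bc}$. These are non-zero functions of independent variables, so they equal the same non-zero constant.

In case b), put $Q=X_{ab}X_{bc}X_{ca}$ and $\bar Q=X_{ac}X_{cb}X_{ba}$. Then (4.2) becomes
$$(k_{ab}-k_{bc})/N_{ca}=(D_c-D_a)(Q^{-1}-\bar Q^{-1}).$$
The cyclic sum of the right side vanishes, which gives (4.3).

Suppose that $N_{ab}=Be^{sx}+B_0$, $N_{bc}=Ce^{ty}+C_0$ and $N_{ca}=g(z)$, with $x+y+z=0$ and $BCst\ne0$. Then (4.3) reads
$$(s-t)BCe^{sx+ty}+Be^{sx}(\dot g-sg+sC_0)-Ce^{ty}(\dot g-tg+tB_0)+(B_0-C_0)\dot g=0.$$
At fixed $z$, the four terms have exponents $s-t$, $s$, $-t$, $0$ in $x$. If $s\ne t$, nothing can cancel the first term. So $s=t$, and the second term gives $\dot g=s(g-C_0)$. ∎

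Equation (4.3) is the classical functional equation of the Calogero model. Its non-constant solutions are given by the Weierstrass function and its degenerations [15, 16]. We do not use this fact in the proofs.

### 4.2 The alternative

**Proposition 4.1.** Either $S=\Delta$, or $S=S_+\cup-S_+$, where $S_+$ is a system of simple roots, possibly together with the lowest root. In the second case $S$ contains no subsystem $A_2$, and
$${\rm Tr}\,X^2=\sum_{\alpha\in S_+}c_\alpha e^{\kappa\,\alpha\cdot q}+{\rm const},\qquad \kappa,\ c_\alpha\ne0. \tag{4.4}$$

*Proof.* Suppose first that $S$ contains an $A_2$. Consider a root of $S$ which is neither in its plane nor orthogonal to it. Together they span an $A_3$, whose roots $e_i-e_j$ we write $ij$. We may assume $12,13,23,14\in S$, and we claim that $24,34\in S$.

If both are missing, Lemma 4.2a gives $\kappa_{12}=\kappa_{41}=\kappa_{13}=-\kappa_{31}$. This contradicts Lemma 4.2b for the triangle $123$.

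If only one is missing, say $34$, then $\kappa_{41}=\kappa_{13}$ and $\kappa_{42}=\kappa_{23}$. The triangle $123$ gives $\kappa_{12}=\kappa_{23}$, so $\kappa_{12}=-\kappa_{24}$. This contradicts Lemma 4.2b for the triangle $124$, and the claim follows.

So if $\alpha$ lies in an $A_2$ contained in $S$, and $\beta\in S$ is not orthogonal to $\alpha$, then $s_\alpha\beta\in S$ and $\beta$ also lies in such an $A_2$. The set $S$ is connected under non-orthogonality. It is therefore stable under its own reflections, and $S=\Delta$.

Suppose now that $S$ contains no $A_2$. By Lemma 4.2a and connectedness, all its roots are exponential of rate $\pm\kappa$. Let $S_+$ consist of those of rate $\kappa$. Two of them cannot have product $1$, since Lemma 4.2a would give $\kappa=-\kappa$.

The Gram matrix of $S_+$ is thus an indecomposable positive semidefinite Cartan matrix, of finite or affine type. As the reflections in $S_+$ generate $W$, it is a simple or extended simple system of $\Delta$. Formula (4.4) follows from Lemma 4.1. ∎

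The form ${\rm Tr}\,{\rm diag}(p(a))^2$ is $W$-invariant. In the second case ${\rm Tr}\,L^2$ is therefore the Hamiltonian of an open or periodic Toda chain, together with a free motion orthogonal to $V_0$.

## 5 The Calogero models

Assume $S=\Delta$. We shall show that no layer of $\Pi$ is a half-spin orbit of $D_5$. Suppose one is, and restrict to it by Lemma 2.2.

Up to a translation orthogonal to the roots of $D_5$, the weights are the sixteen vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Two weights either form an edge or differ in four coordinates.

Each root $\alpha$ is carried by four edges. Any two of them, with $a-b=a'-b'=\alpha$, are opposite sides of a square. The other sides carry a root $\beta=a-a'$ orthogonal to $\alpha$. The ends of the remaining two $\alpha$-edges are orthogonal to $\beta$.

### 5.1 Squares

**Lemma 5.1.** Let $(a,b)$, $(a',b')$, $(c,d)$ be three different edges with the same vector, and let $E$ be $E_{cd}$ or $E_{dc}$. Then $Z=\rho(E)$ and $Z=\sigma(E)$ satisfy
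$$Z_{ab}X_{bb'}=X_{aa'}Z_{a'b'}. \tag{5.1}$$

*Proof.* We may assume that $a$ and $b'$ differ in the first four coordinates. No other pair of weights has a difference parallel to $a-b'$. Put $\phi(x)=\sigma(E_{xx})_{ab'}$. For an edge $(x,y)$, the entry $(a,b')$ of (2.3) is
$$[X,\rho(E_{xy})]_{ab'}+X'_{yx}\big(\phi(y)-\phi(x)\big)=0, \tag{5.2}$$
provided that $[X',E_{xy}]$ vanishes at $(a,b')$ and $(b',a)$.

Take $x-y=\pm e_i\pm e_5$. Then $a-b'$ is not the sum of $\pm(x-y)$ and another root. So the proviso holds and the first term of (5.2) vanishes. These edges connect all sixteen weights, and hence $\phi$ is constant.

Now take $\{x,y\}=\{c,d\}$. The proviso holds because $[X',E_{xy}]$ is supported on row $x$ and column $y$. Then (5.2) is (5.1) for $\rho(E)$. The statement for $\sigma(E)$ follows from (2.4). ∎

**Lemma 5.2.** Parallel edges have the same function $N$. On every square,
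$$h:=\frac{X_{ab}X_{bb'}}{X_{aa'}X_{a'b'}}=1 .$$

*Proof.* Fix a third parallel edge $e=\{c,d\}$, with $c-d=\alpha$. Let $u,\bar u,u',\bar u'$ be the ratios of Lemma 4.1 at $(a,b)$, $(b,a)$, $(a',b')$, $(b',a')$.

By (5.1), $u'=hu$. Applying (5.1) with the two sides of the square exchanged then gives $(N_{aa'}-N_{bb'})u=0$, and likewise for $\bar u$. Since $u-\bar u\ne0$, we get $N_{aa'}=N_{bb'}$. This proves the first assertion, and we may write $k_\alpha$ for $k_{ab}$.

It follows that any other reading of the same square replaces $h$ by $h^{\pm1}$. In particular $\bar u'=\bar u/h$.

Suppose $h\not\equiv1$. From $u-\bar u=u'-\bar u'=k_\alpha$ we obtain $\bar u=-hu$, and so
$$(1+h)\,u=k_\alpha. \tag{5.3}$$
Apply Lemma 2.1c to the four sides of the square, noting that $c\cdot\beta=0$. The terms $z$ cancel, leaving $\partial_c\log h=u-u'=(1-h)u$.

Put $F=\log\big(h/(1-h)^2\big)$. Then (5.3) gives $\partial_cF=k_\alpha$. The function $F$ does not depend on how the square is read. Exchanging the roles of $\alpha$ and $\beta$, we find
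$$\partial_xF=(x\cdot\beta)\,k_\beta\qquad\text{for every weight $x$ with } x\cdot\alpha=0,\ x\cdot\beta=\pm1. \tag{5.4}$$

Let $(a'',b'')$ be the fourth $\alpha$-edge, with ratio $u''$. Since $u\ne u'$, the ratio $u''$ cannot equal both. So one of the two squares joining $(a'',b'')$ to $(a,b)$ and to $(a',b')$ has $h''\not\equiv1$. After renaming, it is the first.

By (5.3), $(1+h'')u=k_\alpha=(1+h)u$. Hence $h''=h$, and the two squares have the same function $F$. Using the Weyl group, we may take
$$a=\tfrac12(1,1,1,1,1),\quad \alpha=e_1+e_2,\quad \beta=e_3+e_4,\quad \beta''=a-a''=e_3+e_5.$$
Formula (5.4) for $x=\frac12(1,-1,-1,-1,-1)$ gives $k_\beta=k_{\beta''}$. Both are therefore constant, and $\beta,\beta''$ are exponential of the same rate. But $\beta\cdot\beta''=1$, so Lemma 4.2b requires $\kappa_\beta=-\kappa_{\beta''}$. This is a contradiction. ∎

Relation (5.1) now says that $Z_{ab}/X_{ab}$ takes the same value on the three parallel edges other than $\{c,d\}$, when they are oriented alike.

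### 5.2 The diagonal part

Label each weight by the set of indices $i\le4$ at which it has a plus sign: $\emptyset,1,2,\dots,12,13,\dots$. Let $\nu_{ij}$ be the function $N$ of the root $e_i-e_j$.

**Lemma 5.3.** If $e$ joins two one-element labels, then $D^e$ is constant on the six two-element labels.

*Proof.* Let $e$ join $2$ and $3$, so that $\alpha=e_2-e_3$, and drop the superscript $e$.

Suppose $a-b$ is $\pm\alpha$ or a root orthogonal to $\alpha$. Then $a-b\pm\alpha$ is not a root. So $a-b$ is not reached from $e$, and $[X,Y]_{ab}=0$. Lemma 2.1b gives $D_a=D_b$. The roots $\alpha$, $e_1-e_4$, $e_2+e_3$ and $e_1+e_4$ yield
$$D_{12}=D_{13}=D_{24}=D_{34},\qquad D_{23}=D_\emptyset=D_{14}.$$
Put $\delta=D_{13}-D_{23}$. We must show that $\delta=0$.

Let $\Xi=[X,M]$, and let $u$ be the common value of $Y_{12,13}/X_{12,13}$ and $Y_{24,34}/X_{24,34}$. Direct multiplication gives
$$\frac{\Xi_{23,13}}{X_{23,13}}=\delta+u\frac{X_{23,12}X_{12,13}}{X_{23,13}},\qquad \frac{\Xi_{24,14}}{X_{24,14}}=-\delta-u\frac{X_{24,34}X_{34,14}}{X_{24,14}},$$
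$$\frac{\Xi_{12,23}}{X_{12,23}}=-\delta-u\frac{X_{12,13}X_{13,23}}{X_{12,23}},\qquad \frac{\Xi_{14,34}}{X_{14,34}}=\delta+u\frac{X_{14,24}X_{24,34}}{X_{14,34}}.$$

Off the diagonal, $\Xi=-\sigma([X',A^e])$. The parts of $[X',A^e]$ parallel to $e_1-e_2$ and to $e_1-e_3$ are supported on the edges joining $1$ to $2$ and $1$ to $3$. By Lemmas 5.1 and 5.2, the two expressions in each line above are therefore equal.

Put
$$G=\frac{X_{12,13}X_{13,23}}{X_{12,23}}+\frac{X_{14,24}X_{24,34}}{X_{14,34}}.$$
The second line gives $-2\delta=uG$. The first gives $-2\delta=uG\,\nu_{13}/\nu_{12}$. Since $\nu_{13}\ne\nu_{12}$, we conclude that $\delta=0$. ∎

**Proposition 5.1.** If $S=\Delta$, no layer of $\Pi$ is a half-spin orbit of $D_5$.

*Proof.* Let $\{i,j,k,l\}=\{1,2,3,4\}$. In (4.2), take $T$ to be the triangle with labels $i,j,k$, and take $a,b,c$ with labels $il,jl,kl$. By Lemma 5.3 the right side vanishes. So $e_i-e_j$ and $e_j-e_k$ are exponential of the same rate. Then
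$$\kappa_{12}=\kappa_{23}=\kappa_{34}=\kappa_{42}=\kappa_{21}=-\kappa_{12},$$
which is impossible. ∎

### 5.3 The classification

**Theorem 5.1.** Let $L$ satisfy (A), (B), (C), have rank $n\ge4$, and have a momentum-independent $R$-matrix. If $\Delta$ is simply laced, exactly one of the following holds.

1. *Toda case.* The potential is (4.4), that of an open or periodic Toda chain.
2. *Calogero case.* Every root carries a potential, and these potentials satisfy (4.3). Either $\Delta=A_n$, or $\Delta=D_n$ and $\Pi$ is the vector orbit (up to triality if $n=4$).

The first case occurs for every simply laced minuscule orbit. The second occurs for every orbit listed in it.

*Proof.* By Theorem 3.1 and Proposition 4.1, it remains to exclude $S=\Delta$ for the half-spin orbits of $D_n$ with $n\ge5$, and for the orbits of $E_6$ and $E_7$. Each has a layer which is a half-spin orbit of $D_5$. For $D_n$, fix the last $n-5$ coordinates. For the other two, use $27=1+10+16$ under $D_5$ and $56=1+27+27+1$ under $E_6$. Proposition 5.1 then applies.

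The Toda examples were given in the proof of Theorem 3.1. For $A_n$, take the $\mathfrak{sl}_{n+1}$-valued Lax matrix and $R$-matrix of [2, Section 5] in the exterior powers of the defining representation. For $D_n$, take those of [2, Section 6] with the coupling $\gamma=-1$. ∎

## 6 The exceptional models

Consider a Calogero Hamiltonian $p^2+\sum_\beta g_\beta v_\beta(\beta\cdot q)$. The sum runs over the positive roots of the model, all $g_\beta$ are non-zero, and the $v_\beta$ are rational, hyperbolic, trigonometric or elliptic potentials, twisted or not. We call $L$ a Lax matrix for this model if ${\rm Tr}\,L^2$ equals the Hamiltonian up to a non-zero factor and an additive constant.

**Proposition 6.1.** For the models of types $E_6,E_7,E_8,F_4,H_4$, no Lax matrix satisfying (A), (B), (C) has a momentum-independent $R$-matrix.

*Proof.* Suppose one does. The kinetic term is $W$-invariant, so we may use it as scalar product. By Proposition 3.1, the potential is a sum of functions of the $\alpha\cdot q$ with $\alpha\in S$.

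Suppose a root $\beta$ of the model is parallel to no element of $S$. Choose a product of directional derivatives, none orthogonal to $\beta$, which kills every other term in the two expressions for the potential. It shows that $v_\beta$ is a polynomial, which is false.

So $S$ contains all the root directions of the model. Reflection subgroups of classical Weyl groups have only classical components. Theorem 3.1 therefore forces $W$ to be of type $E_6$ or $E_7$, and Theorem 5.1 puts us in the Toda case. There $S$ contains no $A_2$, whereas the root system of the model does. ∎

This applies to the matrices of Bordner, Corrigan and Sasaki [10] for these five types, on every non-zero orbit, with or without spectral parameter.

Lemma 2.2 extends the result to some matrices that violate (A). For a fixed root $\theta$ of $E_8$, the roots $\beta$ with $\beta\cdot\theta=1$ form a layer of the adjoint representation. This layer is the orbit of size $56$ of $E_7=\theta^\perp$. Theorem 5.1 thus rules out a momentum-independent $R$-matrix for any $248\times248$ matrix whose restriction to this layer has zero diagonal, satisfies (B), and has every root of $E_7$ as an edge direction. This is the shape of the $E_8$ ansatz in [9].

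**Proposition 6.2.** Let $\mathfrak g$ be of type $D_n$ ($n\ge5$), $E_6$, $E_7$ or $E_8$, and let
$$L=p+\sum_{\alpha\in S}x_\alpha(q)E_\alpha .$$
Here $p$ lies in the Cartan subalgebra, the reflections in $S=-S$ generate the Weyl group, and the $x_\alpha$ are arbitrary analytic functions with $x_\alpha x_{-\alpha}$ non-constant. Suppose (2.1) holds in $\mathfrak g\otimes\mathfrak g$, with $R,\tilde R$ independent of the momenta and $L'$ of the same form with the same $S$. Then $L$ describes an open or periodic Toda chain.

*Proof.* For $D_n$, $E_6$ and $E_7$, apply Theorem 5.1 in a half-spin representation or in the representation of dimension $27$ or $56$.

For $E_8$, use the layers of size $56$ just described. Their weights are minuscule for $\theta^\perp$ and span $V$. The proofs of Proposition 3.1 and of Lemmas 4.1 and 4.2 apply to them, since they do not use (C). Every $A_2$ of $E_8$ is orthogonal to some root $\theta$, so Lemma 4.2 holds for all of them.

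The proof of Proposition 4.1 then leaves only the Toda case and $S=\Delta$. The latter is excluded by Theorem 5.1 applied to one such layer. ∎
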